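\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Circ}{\mathbb{S}^1}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}

\title[The parabola surface by descent]{The parabola surface by descent:\\ Veech groups and coding geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hooper determined the Veech groups of a one-parameter family of infinite translation surfaces, the first of which is glued from two polygonal parabolas. He also showed that all members of the family have combinatorially the same geodesics. We give short, elementary proofs of both results. The Veech groups come from a Euclidean algorithm on the height of a saddle connection. The statement about geodesics then comes from the intermediate value theorem.
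\end{abstract}

\maketitle

This paper concerns the translation surface $S_1$ obtained from the convex hulls of $\{(n,n^2):n\in\Z\}$ and $\{(n,-n^2):n\in\Z\}$ by gluing parallel edges. Hooper \cite{H1} placed it in a family $\{S_c:c\geq1\}$ in which the parabolas become hyperbolas. His main theorem gives generators for the Veech group of every $S_c$. He also proved that the deformation preserves triangulations and the codes of geodesics.

Our aim is to prove these theorems more simply. The steps are as follows.
\begin{itemize}
\item Minimizing the height of a saddle connection under the known symmetries makes it horizontal or of slope one. This works for all $c\geq1$ at once. (See Theorem \ref{thm:saddles}.)
\item The Veech group can then be read off from the thinnest horizontal cylinder. (See Theorem \ref{thm:veech}.)
\item Certain wedge products never take values in $(0,2)$, so their signs cannot change as $c$ varies. (See Lemma \ref{lem:gap}.) This gives the results on triangulations and codes. (See Theorems \ref{thm:triangulations} and \ref{thm:codes}.)
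\end{itemize}

Section \ref{s:context} discusses earlier work. Sections \ref{s:family} and \ref{s:background} introduce the surfaces and our conventions, and section \ref{s:results} states the results. The Veech groups are computed in sections \ref{s:aut}--\ref{s:noother}. The last two sections deal with the deformation.

\section{Context and earlier work}\label{s:context}

Veech \cite{V} showed that surfaces glued from two regular polygons have lattices as their Veech groups. After an affine normalization these surfaces converge to $S_1$. All statements in section \ref{s:results} are due to Hooper \cite{H1}; an earlier account appears in \cite{H0}.

The difficulty in computing the Veech group is to classify saddle connections when $c>1$. Hooper first treats $S_1$ by arithmetic. He then builds a semiconjugacy between two group actions on the circle using hyperbolic geometry. Finally he transfers the classification to $S_c$ by an induction on crossing numbers, which constructs a convex quadrilateral around each saddle connection. The codes require a second induction, on the length of a word. We know of no other published proof. The argument below needs neither induction and no hyperbolic geometry. It finds the Veech group of $S_c$ without reference to any other surface, and the semiconjugacy comes out as a consequence.

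Several ingredients are borrowed. From \cite{H1} we take the symmetries of the polygons, the horizontal twist (an instance of a construction in \cite{V}), the proof of Theorem \ref{thm:isotopic}, the final reduction to the stabilizer of the horizontal direction, and the use of unfoldings to study codes. Our descent is modeled on the classical Euclidean algorithm for the congruence two subgroup of $\mathit{SL}(2,\Z)$. It ends by ruling out a sector of directions. Excluded sectors also appear, together with Fuchsian group theory, in work on the Veech groups of the Chamanara surface \cite{C,HR} and the golden ladder \cite{R}. Lemma \ref{lem:gap} is a form of the ``no small virtual triangles'' property, which Smillie and Weiss \cite{SW} showed characterizes compact lattice surfaces. The proofs below do not rely on any result from these papers.

\section{The family of surfaces}\label{s:family}

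Fix $c\geq1$, and define
$$T(x,y)=\big(cx+(c-1)y+1,\ (c+1)x+cy+1\big),\qquad P_k=(x_k,y_k)=T^k(0,0)\quad(k\in\Z).$$
Let $Q^+$ be the convex hull of the points $P_k$, and let $Q^-=-Q^+$. The surface $S_c$ is formed by gluing each edge of $Q^+$ to the opposite edge of $Q^-$ by a translation.

We record some facts about these polygons. Put
$$(x,y)\wedge(x',y')=xy'-yx',\qquad \delta(x,y)=(c+1)x-(c-1)y.$$
Let $r(x,y)=(-x,y)$ and $U=T\circ r$. Then
\begin{equation}\label{eq:U}
U(z)=z+\big(1-\delta(z)\big)(1,1).
\end{equation}
Since $\delta(1,1)=2$, the map $U$ is an involution. Thus $rTr=T^{-1}$, which gives
\begin{equation}\label{eq:sym}
r(P_k)=P_{-k}\qquad\text{and}\qquad U(P_k)=P_{1-k}.
\end{equation}

The vectors $e_k=(a_k,b_k)=P_{k+1}-P_k$ satisfy $e_0=(1,1)$ and
$$a_{k+1}=ca_k+(c-1)b_k,\qquad b_{k+1}=(c+1)a_k+cb_k.$$
In particular $\delta(e_{k+1})=(c+1)a_k+(c-1)b_k$. By induction and \eqref{eq:sym},
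\begin{equation}\label{eq:edges}
a_k\geq1,\qquad b_k\geq2k+1,\qquad \delta(e_k)>0,\qquad e_{-k-1}=(a_k,-b_k)\qquad\text{for }k\geq0.
\end{equation}
The linear part of $T$ has determinant one, so $e_k\wedge e_{k+1}=e_0\wedge e_1=2$. Hence the $P_k$ are the vertices of $Q^+$, listed from left to right. Subtracting the two coordinates of $T(P_k)$ gives
\begin{equation}\label{eq:modulus}
b_k=x_k+x_{k+1}.
\end{equation}

The gluing identifies $P_k$ with $-P_{k\pm1}$. So the vertices give two points of $S_c$, called the \emph{singularities}, and $P_j$ and $P_k$ give the same singularity exactly when $j\equiv k\pmod 2$. All other points are \emph{regular}.

By \eqref{eq:U} and \eqref{eq:sym}, the segments $P_{-k}P_k$ ($k\geq1$) are horizontal and the segments $P_{-k}P_{k+1}$ ($k\geq0$) have slope one. We call these segments and their negatives the \emph{chords}. By convexity, a horizontal or slope one line through a vertex of $Q^\pm$ meets that polygon in a chord or in the vertex alone.

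The chords and the polygon edges form the \emph{standard triangulation} of $S_c$. Let $h_{c,c'}:S_c\to S_{c'}$ be the map which takes each standard triangle affinely to the corresponding one. We give the surfaces the quotient topology, which is the metric topology at regular points, so $h_{c,c'}$ is a homeomorphism. A point, path or map \emph{depends continuously on $c$} if it does so once the surfaces are identified by these homeomorphisms.

\section{Background and conventions}\label{s:background}

A \emph{segment} in $S_c$ is a straight path of positive finite length with no singularity in its interior. Its \emph{holonomy} is its displacement vector $(x,y)$, and its \emph{height} is $|y|$. A \emph{saddle connection} is a segment whose endpoints are singular. Two saddle connections are \emph{disjoint} if they share no regular point. Distinct parallel saddle connections are disjoint, and no saddle connection crosses itself. By the previous section, the horizontal and slope one saddle connections are exactly the chords.

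An \emph{affine automorphism} is a homeomorphism of $S_c$ which permutes the singularities and is affine in the local coordinates given by the polygons. Its derivative is a constant matrix in $\mathit{GL}(2,\R)$. These matrices form the \emph{Veech group} $\Gamma(S_c)$. An affine automorphism permutes the saddle connections, and acts on their holonomies by its derivative.

A \emph{triangulation} is a disjoint collection $\{\sigma_i\}_{i\in\Lambda}$ of saddle connections cutting $S_c$ into triangles, so that every regular point lies inside a triangle or on an edge between two triangles. An \emph{interior geodesic} is a straight trajectory which avoids the singularities and crosses infinitely many edges in both time directions. Listing the edges crossed, with any one crossing in position zero, gives a \emph{code} in $\Lambda^\Z$. Let $\Omega_c$ be the closure of the set of all codes. For $u$ in the unit circle $\Circ$, let $\Omega_{c,u}$ be the closure of the set of codes of interior geodesics with direction $u$.

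\section{Results}\label{s:results}

The main theorem is the following.

\begin{theorem}[Veech groups]\label{thm:veech}
For every $c\geq1$, the group $\Gamma(S_c)$ is generated by $-I$ and
$$A_c=\mat{-1}{0}{0}{1},\qquad B_c=\mat{-1}{2}{0}{1},\qquad C_c=\mat{-c}{c-1}{-c-1}{c}.$$
Each element of $\Gamma(S_c)$ is the derivative of exactly one affine automorphism.
\end{theorem}

When $c=1$ the generators are congruent to $I$ modulo two. Moreover $B_1A_1=\left[\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right]$, $C_1A_1=\left[\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right]$ and $-I$ are the classical generators of the congruence two subgroup. So we obtain:

\begin{corollary}[The lattice property]\label{cor:lattice}
The elements of $\Gamma(S_1)$ with positive determinant form the congruence two subgroup of $\mathit{SL}(2,\Z)$.
\end{corollary}

Let $\G=(\Z_2*\Z_2*\Z_2)\times\Z_2$, with generators named $A$, $B$, $C$ and $-I$. Each $G\in\G$ determines a matrix $G_c$ of determinant $\pm1$. We write $\widehat G_c$ for the affine automorphism with derivative $G_c$.

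\begin{theorem}[Isotopic affine actions]\label{thm:isotopic}
For $G\in\G$ and $c,c'\geq1$, the maps $h_{c,c'}\circ\widehat G_c$ and $\widehat G_{c'}\circ h_{c,c'}$ are isotopic.
\end{theorem}

\begin{theorem}[Isotopic triangulations]\label{thm:triangulations}
Let $c,c'\geq1$, and let $\{\sigma_i\}_{i\in\Lambda}$ be a triangulation of $S_c$. Some homeomorphism isotopic to $h_{c,c'}$ carries it to a triangulation of $S_{c'}$ by saddle connections.
\end{theorem}

Thus a triangulation of any one surface lets us code geodesics on all of them with the same alphabet.

\begin{theorem}[Same codes]\label{thm:codes}
For each $c>1$ there is a continuous monotonic map $\varphi_c:\Circ\to\Circ$ of degree one such that $\Omega_{c,u}=\Omega_{1,\varphi_c(u)}$ for all $u\in\Circ$. Consequently $\Omega_c=\Omega_{c'}$ for all $c,c'\geq1$.
\end{theorem}

\section{The affine automorphisms}\label{s:aut}

For $k\geq0$, the part of $Q^+$ with $y_k\leq y\leq y_{k+1}$ and its negative in $Q^-$ glue to form a horizontal cylinder $Z_k$. These cylinders cover $S_c$ and are bounded by the horizontal chords. The height of $Z_k$ is $b_k$, and by \eqref{eq:modulus} its circumference is $2b_k$.

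\begin{lemma}[Heights]\label{lem:heights}
If the endpoints of a segment lie on horizontal chords, then its height is a finite, possibly empty, sum of numbers $b_k$ with $k\geq0$. The saddle connections with holonomy of the form $(x,1)$ are one for each odd integer $x$, and no others.
\end{lemma}

\begin{proof}
A non-horizontal segment of this kind is a concatenation of complete crossings of cylinders. Since $b_0=1$ and $b_k>1$ for $k\geq1$, a saddle connection of height one is a single crossing of $Z_0$. This cylinder has circumference $2$ and one singular point on each boundary circle, and $P_0P_1$ crosses it with holonomy $(1,1)$.
\end{proof}

\begin{lemma}[Affine automorphisms]\label{lem:aut}
For each $G\in\G$, there is exactly one affine automorphism $\widehat G_c$ with derivative $G_c$. It depends continuously on $c$.
\end{lemma}

\begin{proof}
The map $z\mapsto-z$ exchanges $Q^+$ and $Q^-$ and gives an automorphism with derivative $-I$. An affine symmetry $f$ of $Q^+$, acting on $Q^-$ by $z\mapsto-f(-z)$, also respects the gluing. By \eqref{eq:sym} this applies to $r$ and $U$, whose derivatives are $A_c$ and $C_c$. Next, write $Z_k$ as $(\R/2b_k\Z)\times[0,b_k]$. The shear $(x,y)\mapsto(x+2y,y)$ fixes both boundary circles pointwise, so these shears combine into an automorphism with derivative
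$$D=\mat1201=B_cA_c.$$
These four maps depend continuously on $c$, because the vertices do, and their compositions realize every $G_c$.

An automorphism with derivative $I$ fixes, point by point, the only saddle connection with holonomy $(1,1)$. Its regular fixed points form an open and closed subset of the connected set of regular points, so it is the identity. This proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isotopic}]
Use the isotopy $h_{t,c'}\circ\widehat G_t\circ h_{c,t}$, with $t$ running from $c$ to $c'$.
\end{proof}

\section{A classification of saddle connections}\label{s:saddles}

\begin{theorem}[Classification of saddle connections]\label{thm:saddles}
Every saddle connection of $S_c$ is carried to a chord by some $\widehat G_c$ with $G\in\G$.
\end{theorem}

\begin{proof}
Since $b_k\geq2k+1$, Lemma \ref{lem:heights} shows that saddle connections have only finitely many heights below any given bound. So we may assume that our saddle connection $\sigma$ has the least height in its $\G$-orbit. Let $v=(x,y)$ be its holonomy. If $y=0$, then $\sigma$ is a chord. Otherwise we use $-I$, powers of $D$, and $A_c$, none of which changes the height, to arrange that $0\leq x\leq y$. If $x=y$, then $\sigma$ is again a chord.

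Suppose instead that $0\leq x<y$. We have
$$C_cv=v-\delta(v)(1,1)\qquad\text{and}\qquad\delta(v)=2x-(c-1)(y-x)<2y.$$
If $\delta(v)>0$, then $\widehat C_c(\sigma)$ has height $|y-\delta(v)|<y$, contrary to minimality. Hence $\delta(v)\leq0$.

It follows that $e_k\wedge v=a_ky-b_kx>0$ for every $k\in\Z$. For $k<0$ this holds because $a_k>0>b_k$. For $k\geq0$ it holds because $\delta(v)\leq0<\delta(e_k)$ means
$$\frac xy\leq\frac{c-1}{c+1}<\frac{a_k}{b_k}.$$
So $z\mapsto z\wedge v$ is strictly increasing along the boundary of $Q^+$. Therefore no line parallel to $v$ meets the boundary of $Q^+$ twice, and the same is true of $Q^-$. But an initial piece of $\sigma$ joins two boundary points of one of these polygons. This is a contradiction.
\end{proof}

\section{No other affine automorphisms}\label{s:noother}

\begin{proof}[Proof of Theorem \ref{thm:veech}]
By Lemma \ref{lem:aut}, it remains to show that the derivative $M$ of an arbitrary affine automorphism $\psi$ has the form $G_c$. We are free to compose $\psi$ with any $\widehat G_c$. By Theorem \ref{thm:saddles}, we may assume that $\psi$ sends $P_{-1}P_1$ to a chord. The horizontal chords join a singularity to itself, while the slope one chords join different singularities. So the image is horizontal, and
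$$M=\mat pq0s.$$

The matrix $M$ permutes the holonomies of saddle connections. The shortest horizontal saddle connections have length $2$, so $|p|=1$. The least positive height of a saddle connection is $1$, so $|s|=1$. After multiplying by $A_c$ and $-I$ as needed, we have $p=s=1$. Then $M(1,1)=(1+q,1)$ is the holonomy of a saddle connection. By Lemma \ref{lem:heights}, $q$ is an even integer, and $M=D^{q/2}$.
\end{proof}

\section{Deforming saddle connections}\label{s:deform}

The remaining theorems rest on the following consequence of the classification.

\begin{lemma}[The gap]\label{lem:gap}
Let $v$ be the holonomy of a saddle connection of $S_c$.
\begin{enumerate}
\item Every segment parallel to $v$ with a singular endpoint lies in a saddle connection.
\item If a segment with holonomy $w$ has both endpoints on saddle connections parallel to $v$, then $v\wedge w=0$ or $|v\wedge w|\geq2$.
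\end{enumerate}
\end{lemma}

Both singularities lie on saddle connections parallel to $v$, so (2) allows singular endpoints.

\begin{proof}
By Theorem \ref{thm:saddles}, and since $\det G_c=\pm1$, we may assume that $v$ is the holonomy of a chord. Then (1) was observed in section \ref{s:family}. If $v$ is horizontal, then $|v|\geq2$, and (2) follows from Lemma \ref{lem:heights}.

Otherwise $v=\pm b_k(1,1)$ for some $k\geq0$. The chord $P_{-j}P_{j+1}$ lies on the line $y-x=x_j+y_j$. The trapezoid between this chord and the next, together with its negative, forms a cylinder across which $y-x$ changes by $a_j+b_j\geq2$. These cylinders cover $S_c$. A segment as in (2) is parallel to $v$ or crosses one of them, and (2) follows.
\end{proof}

A \emph{family} is a choice of oriented saddle connection $\sigma^t\subset S_t$ for every $t\geq1$, parameterized at constant speed by $[0,1]$ and depending continuously on $t$. Each standard edge gives a family. Every saddle connection of $S_c$ belongs to a family: write it as the image of a chord under $\widehat G_c$, and take the image of the corresponding chord of $S_t$ under $\widehat G_t$.

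\begin{lemma}[Persistence]\label{lem:persist}
Let $\sigma^t$ and $\tau^t$ be families, with holonomies $v_t$ and $w_t$.
\begin{enumerate}
\item If $\sigma^t$ and $\tau^t$ are parallel for one $t$, they are parallel for all $t$.
\item If they are equal for one $t$, they are equal for all $t$.
\item If they are not parallel, their regular intersection points are constant in number and move continuously with $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The continuous function $|v_t\wedge w_t|$ omits the interval $(0,2)$, by Lemma \ref{lem:gap}. This proves (1).

In (2) the families are always parallel, and the set of $t$ where they agree is closed. It is also open. Near such a $t$, the midpoints of $\sigma^t$ and $\tau^t$ are equal or are joined by a very short segment. By Lemma \ref{lem:gap} that segment is parallel to $v_t$, so $\sigma^t=\tau^t$.

For (3), let $Y$ be the set of $(t,s,s')\in[1,\infty)\times(0,1)^2$ with $\sigma^t(s)=\tau^t(s')$. The intersections are transverse, so the projection $Y\to[1,\infty)$ is a local homeomorphism. Apply Lemma \ref{lem:gap} to the four segments into which an intersection point cuts $\sigma^t$ and $\tau^t$. It shows that $s$, $1-s$, $s'$ and $1-s'$ are all at least $2/|v_t\wedge w_t|$. So the projection is proper. It is therefore a finite covering of an interval, and $Y$ is a disjoint union of finitely many continuous graphs.
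\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triangulations}]
Each standard triangle lies in some cylinder $Z_k$. Every passage of an edge $\sigma_i$ through the interior of $Z_k$ crosses its core curve. That curve is compact and consists of regular points, so there are finitely many passages. Hence the $\sigma_i$ cut each standard triangle into finitely many convex polygons.

Extend each $\sigma_i$ to a family $\sigma_i^t$. By Lemma \ref{lem:persist}, the $\sigma_i^t$ are disjoint for every $t$. Each one either is always a standard edge, or crosses a fixed sequence of standard edges at regular points which move continuously. Disjointness prevents these points from colliding, so they keep their order along each standard edge. Thus the convex polygons vary continuously with $t$, and their combinatorics do not change.

Define $f_t:S_c\to S_t$ to be affine on each edge of each polygon, and extend it over the polygon by coning from the average of the vertices. These homeomorphisms depend continuously on $t$, the map $f_c$ is the identity, and $f_t(\sigma_i)=\sigma_i^t$. The image of a triangle is a flat disk with three straight sides, and so is a Euclidean triangle. Finally, $h_{t,c'}\circ f_t$ is an isotopy from $h_{c,c'}$ to $f_{c'}$.
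\end{proof}

\section{Coding geodesics}\label{s:coding}

Let $X_c\subset\Circ$ be the set of directions of oriented saddle connections of $S_c$. By Lemma \ref{lem:persist}(1), two families with the same direction at one time have the same direction at all times. So the points of $X_t$ move continuously and never collide. Following them from $t=c$ to $t=1$ gives a bijection $\varphi_c:X_c\to X_1$ which preserves cyclic order.

\begin{proposition}[The map on directions]\label{prop:phi}
This bijection extends to a continuous monotonic map $\varphi_c:\Circ\to\Circ$ of degree one. For $p\in X_c$, the only preimage of $\varphi_c(p)$ is $p$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:lattice}, $X_1$ contains the direction of every primitive integer vector congruent to $(1,0)$ modulo two. So $X_1$ is dense. Lift the bijection to an increasing function $\tilde\varphi$ on the real angles representing $X_c$, and extend it to $\R$ by $\theta\mapsto\sup_{\xi\leq\theta}\tilde\varphi(\xi)$. The extension is nondecreasing and commutes with translation by $2\pi$. It has dense image, so it has no jumps.

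For the second statement, it suffices to show that points of $X_c$ accumulate on $p$ from both sides. By Theorem \ref{thm:saddles}, we may take $p$ to be the direction of $(1,0)$ or $(1,1)$. With $E=-C_cB_c$, the vectors
$$\pm D^n(1,1)=\pm(2n+1,1)\qquad\text{and}\qquad\pm E^n(1,0)=\pm\big((1,0)-n(c+1)(1,1)\big)\qquad(n\in\Z)$$
have directions in $X_c$, and these directions accumulate as required.
\end{proof}

On $X_c$, the map $\varphi_c$ intertwines $G_c$ with $G_1$ and fixes the directions of $(1,0)$ and $(1,1)$. Since its monotonic extension is unique, it is the semiconjugacy used in \cite{H1}.

\begin{proof}[Proof of Theorem \ref{thm:codes}]
Use the triangulations $\{\sigma_i^t\}$ constructed above. A \emph{chain} is a finite sequence of edges, each with a chosen direction of crossing, such that the triangle entered across one edge is left across the next, through a different side. This is a combinatorial notion, so the chains are the same for all $t$.

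Fix a chain in $S_t$ and unfold its triangles into the plane. Let $L_j$ and $R_j$ be the left and right endpoints of its $j$th edge, as seen while crossing it. The function
$$W_t(v)=\min_{i,j}\ v\wedge(L_i-R_j)$$
is continuous in $t$ and $v$. Put $J_t=\{u\in\Circ:W_t(u)>0\}$. This is a finite intersection of open half circles or empty sets, so it is empty or an open arc of length at most $\pi$.

Suppose $W_t(v)\geq0$ and $v$ is parallel to no edge of the chain. Consider the lines in direction $v$ with every $L_i$ weakly to their left and every $R_j$ weakly to their right. They fill a closed strip, possibly a single line, with some $L_i$ on its left boundary and some $R_j$ on its right boundary. Each of these lines crosses every edge of the chain in the chosen direction. So, from the first edge to the last, it is the unfolding of a path in $S_t$ which is straight away from the singularities.

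If $W_t(v)>0$, then all but countably many of these paths extend to interior geodesics. Conversely, an interior geodesic following the chain strictly separates the $L_i$ from the $R_j$. Thus a word occurs in $\Omega_{t,u}$ exactly when $u\in J_t$ for some chain spelling that word. A closed shift-invariant set is determined by its finite words, so it is enough to prove, for every chain, that
\begin{equation}\label{eq:J}
J_c=\varphi_c^{-1}(J_1).
\end{equation}
We need two observations.

\emph{First, $\varphi_c(J_c\cap X_c)=J_1\cap X_1$.} Let $v_t$ be the holonomy of a family, and suppose $W_t(v_t)>0$. Both boundary lines of the strip pass through vertices. By Lemma \ref{lem:gap}(1), they meet the first edge at points of saddle connections parallel to $v_t$. Applying Lemma \ref{lem:gap}(2) to the piece of that edge between them gives $W_t(v_t)\geq2$. So the continuous function $t\mapsto W_t(v_t)$ omits $(0,2)$, and it is positive for all $t$ or for none.

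\emph{Second, if $J_c$ is nonempty, then its endpoints lie in $X_c$.} At an endpoint $u$ we have $W_c(u)=0$. If $u$ is parallel to an edge, then $u\in X_c$. Otherwise the strip is a single line through some $L_i$ and some $R_j$. These points are distinct, because $J_c$ is nonempty. The path between them contains a saddle connection parallel to $u$.

If $J_c$ is empty, then $J_1$ misses the dense set $X_1$, so it is empty as well. Otherwise $J_c$ is a counterclockwise arc $(p,q)$ with $p,q\in X_c$. By the first observation, $J_1$ and the arc $(\varphi_c(p),\varphi_c(q))$ contain the same points of $X_1$. By density they are equal. Proposition \ref{prop:phi} now gives \eqref{eq:J}.

Finally, $\Omega_c$ is the closure of $\bigcup_u\Omega_{c,u}$ and $\varphi_c$ is surjective. Hence $\Omega_c=\Omega_1$ for every $c\geq1$.
\end{proof}

\end{document}
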